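\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Ellipsoidal means and the Harnack inequality}

\centerline{\sc for double divergence form elliptic equations}

\vspace*{0.3cm}

{\small
{\bf Abstract.}
Bogachev, R\"ockner and Shaposhnikov proved that solutions to a double divergence form elliptic equation
are continuous, and that nonnegative solutions obey the Harnack inequality, when the diffusion matrix has
Dini mean oscillation and the lower order coefficients are in $L^p$ with $p>d$.
We give a short proof of this theorem. It rests on differentiating, with respect to the radius, an average
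of the solution over an ellipsoid whose shape depends on the radius.
Neither Zvonkin's transform nor any regularity theorem for equations with nonsmooth coefficients is used.
}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\partial_{x_i}\partial_{x_j}(a^{ij}\varrho)-\partial_{x_i}(b^i\varrho)+c\varrho=0
\end{equation}
in an open set $\Omega\subset\mathbb{R}^d$, where the coefficients are Borel measurable and $A=(a^{ij})$ is
symmetric, bounded and uniformly positive definite. We abbreviate it to $L^*\varrho=0$, where
$$
L\varphi=\tr(AD^2\varphi)+\langle b,\nabla\varphi\rangle+c\varphi .
$$
By a solution we mean a function $\varrho$, of arbitrary sign, such that
$\varrho,\,|b|\varrho,\,c\varrho\in L^1_{loc}(\Omega)$ and
$$
\int\varrho\,L\varphi\,dx=0\qquad\hbox{for all }\varphi\in C_0^\infty(\Omega).
$$
For $c=0$ this is the stationary Kolmogorov equation.

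Continuity of $A$ does not force solutions to be locally bounded \cite{Bau}. For Dini continuous $A$,
their continuity goes back to Sj\"ogren \cite{Sj}. The Harnack inequality in that case is due to Mamedov \cite{Mam}
for $b=0$ and to Bogachev and Shaposhnikov \cite{BS} for bounded $b$, and was derived from
inequalities of mean value type. For $A$ of Dini mean oscillation and $b=c=0$, continuity was proved by
Dong and Kim \cite{DK} and the Harnack inequality by Dong, Escauriaza and Kim \cite{DEK}.
Bogachev, R\"ockner and Shaposhnikov \cite[Theorem 3.5]{BRS} obtained both assertions for $b,c\in L^p$, $p>d$.
They reduce the problem to \cite{DK} and \cite{DEK} by means of Zvonkin's change of variables,
a renormalization of the solution and the addition of extra variables. Gy\"ongy and Kim \cite{GK} carried this
method over to parabolic equations and to lower order coefficients in Morrey classes.

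The simplest earlier proof of the Harnack inequality known to us is the recent one of Dong, Kim and Lee
\cite[\S2]{DKL}. It treats $b=c=0$ and refers to Zvonkin's transform for the general case.
It takes as input the higher integrability of $L^1$ solutions \cite{Kim}, the boundedness and continuity
estimates of \cite{DK} (which come from a Campanato iteration in $L^{q}$ with $q<1$),
a weak type $(1,1)$ estimate, and the doubling property of Fabes and Stroock \cite{FS}.

We prove the whole of \cite[Theorem 3.5]{BRS} without these inputs and without removing the lower order terms.
There are three steps.

(i) A bounded solution differs from a suitable average over an ellipsoid by a small multiple of its supremum.
This follows by inserting one explicit test function in the equation, and $b$ and $c$ need only H\"older's inequality.
Continuity and a supremum estimate follow at once. The same computation bounds $D^2u$ in terms of $\tr(AD^2u)$.

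(ii) For a positive solution, step (i) shows that the largest ratio $S$ of its values at nearby points satisfies
$S\le N+N\varepsilon S^{2m}$ with a small $\varepsilon$. As $S$ starts from $1$ and depends continuously on the
distance allowed, it never reaches $2N$. This is the Harnack inequality.

(iii) A single duality argument, with no iteration of exponents, shows that every solution is locally bounded.
Only here do we quote results on elliptic equations, namely two textbook facts about operators with constant
or smooth coefficients.

Several ingredients have precedents besides the mean value inequalities of \cite{Mam}, \cite{BS}.
Freezing $A$ at its average on each scale, and absorbing an error proportional to the supremum of the solution,
is the strategy of \cite{DK}; the estimates of Corollary \ref{cor} are known from that theory.
The lower order terms are measured as in \cite{CDKK}. A Gaussian kernel with coefficients frozen scale by scale
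occurs in the parabolic part of \cite{DKL}. Differentiating a mollification with respect to its radius underlies
Trudinger's proof of the Schauder estimates \cite{Tr}. Step (iii) is a variant of the duality method of Brezis
\cite{Br}, which was adapted to nondivergence operators and their adjoints in \cite{EM} and \cite{Kim}.

Step (i) occupies \S2. In \S3 we state the theorem and carry out steps (ii) and (iii).

\section{Ellipsoidal means}

We begin with constant coefficients. Fix $\nu\in(0,1]$ and let $\mathcal{Q}$ be the compact convex set of symmetric
matrices $Q$ with $\nu I\le Q\le\nu^{-1}I$. The letter $C$ always denotes constants depending only on $d$ and $\nu$.
Matrices carry the Hilbert--Schmidt norm, and $B\Subset U$ means that the closure of the ball $B$ lies in $U$.

Choose a smooth function $h\ge0$ on $\mathbb{R}$ with $h(0)>0$, $h=0$ on $[\nu/2,\infty)$ and
$\int_{\mathbb{R}^d}h(|z|^2)\,dz=1$. Put $H(t)=\frac12\int_t^\infty h(s)\,ds$ and, for $Q\in\mathcal{Q}$ and $r>0$,
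$$
K_{Q,r}(z)=\frac{r^{-d}}{\sqrt{\det Q}}\,h\Bigl(\frac{\langle Q^{-1}z,z\rangle}{r^2}\Bigr),\qquad
\Psi_{Q,r}(z)=\frac{r^{2-d}}{\sqrt{\det Q}}\,H\Bigl(\frac{\langle Q^{-1}z,z\rangle}{r^2}\Bigr).
$$
Both functions belong to $C_0^\infty(B(0,r))$, and $K=K_{Q,r}$ is a probability density.
By scaling and the compactness of $\mathcal{Q}$,
\begin{equation}\label{bounds}
K+|\partial_QK|+r|\partial_rK|+r|\nabla K|\le Cr^{-d},\qquad |D^j\Psi_{Q,r}|\le Cr^{2-j-d}\quad(j=0,1,2),
\end{equation}
and there is $\theta=\theta(d,\nu)\in(0,1)$ such that
\begin{equation}\label{lower}
K_{Q,r}\ge\theta r^{-d}\quad\hbox{on }B(0,\theta r).
\end{equation}
Since $Q\nabla\Psi_{Q,r}=-zK_{Q,r}$, we have
\begin{equation}\label{identity}
r\,\partial_rK_{Q,r}=-{\rm div}(zK_{Q,r})=\tr(QD^2\Psi_{Q,r}).
\end{equation}
Thus, if $\tr(QD^2v)=0$, then $K_{Q,r}*v$ does not depend on $r$. This is the classical mean value theorem.
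For variable coefficients we shall let $Q$ depend on both the centre and the radius.

From now on $U$ is an open ball on which the following conditions hold.

\smallskip
$\bf H_a$ \ $A(x)\in\mathcal{Q}$ for all $x\in U$.

\smallskip
$\bf DMO$ \ There is a bounded Borel function $w\ge0$ on $(0,\infty)$ with $\int_0^1w(r)r^{-1}dr<\infty$ such that
$$
\frac1{|B(x,r)|}\int_{B(x,r)}|A-A_{B(x,r)}|\,dy\le w(r)\quad\hbox{whenever }B(x,r)\Subset U,
$$
where $A_{B(x,r)}$ is the average of $A$ over $B(x,r)$. No monotonicity of $w$ is required.

\smallskip
$\bf H_{b,c}$ \ $|b|,c\in L^p(U)$ for some $p\in(d,\infty)$.

\smallskip
All errors will be measured by
$$
\kappa(r)=w(r)+r^{1-d/p}\|b\|_{L^p(U)}+r^{2-d/p}\|c\|_{L^p(U)},\qquad
\varepsilon(r)=\int_0^r\frac{\kappa(s)}{s}\,ds .
$$
The function $\varepsilon$ is nondecreasing and tends to $0$ as $r\to0$.

For $B(x,r)\Subset U$ set
$$
A_r(x)=\int K_{I,r}(y-x)A(y)\,dy\in\mathcal{Q}.
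$$
The kernel $K_{I,r}$ has integral $1$ and $\partial_rK_{I,r}$ has integral $0$.
Subtracting the constant matrix $A_{B(x,r)}$ from $A$ and using (\ref{bounds}), we therefore get
\begin{equation}\label{Ar}
r^{-d}\int_{B(x,r)}|A(y)-A_r(x)|\,dy+r|\partial_rA_r(x)|\le Cw(r).
\end{equation}
In particular, $A_r$ converges locally uniformly as $r\to0$. The limit is a continuous version of $A$,
with which we identify $A$.

Define the {\it ellipsoidal mean} of a locally integrable function $v$ by
$$
M_rv(x)=\int K_{A_r(x),r}(y-x)\,v(y)\,dy .
$$
It is smooth in $(x,r)$, and $M_rv(x)\to v(x)$ as $r\to0$ at every Lebesgue point of $v$.
Below $[f]_\alpha$ is the H\"older seminorm of order $\alpha\in(0,1)$ on the ball $B$.

\begin{proposition}\label{mean}
There is $C_0=C_0(d,\nu)$ such that the following holds for every ball $B\subset U$.

{\rm(i)} Every locally bounded solution $\varrho$ to {\rm(\ref{eq})} in $B$ has a continuous version, and
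\begin{equation}\label{mv}
|\varrho(x)-M_r\varrho(x)|\le C_0\,\varepsilon(r)\sup_{B(x,r)}|\varrho|\quad\hbox{if }B(x,r)\Subset B.
\end{equation}

{\rm(ii)} If $u\in C^\infty(B)$, $f=\tr(AD^2u)$ and $B(x,r)\Subset B$, then
$$
|D^2u(x)-M_r(D^2u)(x)|\le C_0\,\varepsilon(r)\sup_{B(x,r)}|D^2u|+C_0\,\alpha^{-1}r^\alpha[f]_\alpha .
$$
\end{proposition}

\begin{proof}
Let $B(x,r)\Subset B$, $0<s\le r$, $Q=A_s(x)$ and $\varphi(y)=\Psi_{Q,s}(y-x)$.
We differentiate $M_sv(x)$ in $s$ by the chain rule. The derivative of the kernel in the radius is given by
(\ref{identity}), and the term $\partial_QK\cdot\partial_sA_s(x)$ is bounded by (\ref{bounds}) and (\ref{Ar}).
Hence, for every locally bounded $v$,
\begin{equation}\label{der}
\Bigl|s\,\partial_sM_sv(x)-\int v\,\tr(QD^2\varphi)\,dy\Bigr|\le Cw(s)\|v\|_{L^\infty(B(x,r))}.
\end{equation}

(i) The equation tested with $\varphi$ reads
$$
\int\varrho\,\tr(QD^2\varphi)\,dy
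=\int\varrho\,\bigl[\tr\bigl((Q-A)D^2\varphi\bigr)-\langle b,\nabla\varphi\rangle-c\varphi\bigr]\,dy .
$$
By (\ref{bounds}), (\ref{Ar}) and H\"older's inequality, the $L^1$ norm of the expression in square brackets
is at most $C\kappa(s)$. Dividing (\ref{der}) by $s$ and integrating, we find
$$
|M_t\varrho(x)-M_r\varrho(x)|\le C\varepsilon(r)\|\varrho\|_{L^\infty(B(x,r))},\qquad 0<t<r .
$$
So $M_t\varrho$ converges locally uniformly as $t\to0$. The limit is continuous, equals $\varrho$ almost
everywhere and satisfies (\ref{mv}).

(ii) Take $v=\partial_i\partial_ju$. Integrating by parts and using $\int\partial_i\partial_j\varphi\,dy=0$, we have
$$
\int v\,\tr(QD^2\varphi)\,dy=\int\tr(QD^2u)\,\partial_i\partial_j\varphi\,dy
=\int\bigl[\tr\bigl((Q-A)D^2u\bigr)+f-f(x)\bigr]\partial_i\partial_j\varphi\,dy .
$$
In absolute value this is at most $Cw(s)\sup_{B(x,r)}|D^2u|+Cs^\alpha[f]_\alpha$.
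Now divide (\ref{der}) by $s$ and integrate over $(0,r)$.
\end{proof}

\begin{corollary}\label{cor}
Let $B\subset U$ be a ball of radius $r_0\le1$, where $C_0\varepsilon(r_0)\le2^{-d-1}$,
and let $\delta(x)={\rm dist}(x,\partial B)$. Then, for $\varrho$, $u$ and $f$ as in Proposition {\rm\ref{mean}}
and all $x\in B$,
\begin{align}
|\varrho(x)|&\le C\delta(x)^{-d}\|\varrho\|_{L^1(B)},\label{sup}\\
|D^2u(x)|&\le C\delta(x)^{-d}\bigl(\sup\nolimits_B|\nabla u|+\alpha^{-1}[f]_\alpha\bigr).\label{hess}
\end{align}
\end{corollary}

\begin{proof}
We have $|M_r\varrho|\le Cr^{-d}\|\varrho\|_{L^1(B)}$ and, after one integration by parts,
$|M_r(D^2u)|\le Cr^{-1}\sup_B|\nabla u|$. Since $r\le1$, both $v=\varrho$ and $v=D^2u$ satisfy
$$
|v(x)|\le Er^{-d}+2^{-d-1}\sup_{B(x,r)}|v|\quad\hbox{if }B(x,r)\Subset B,
$$
with $E=C\|\varrho\|_{L^1(B)}$ and $E=C(\sup_B|\nabla u|+\alpha^{-1}[f]_\alpha)$ respectively.
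The last term is absorbed in the usual way. Exhausting $B$ by smaller concentric balls, we may assume that $v$
is bounded, so that $T=\sup_B\delta^d|v|$ is finite. Take $r=\delta(x)/2$. As $\delta\ge\delta(x)/2$ on $B(x,r)$,
we get $T\le2^dE+T/2$, that is, $T\le2^{d+1}E$.
\end{proof}

\section{Continuity of solutions and the Harnack inequality}

We can now state the main result.

\begin{theorem}\label{main}
Let $\bf H_a$, $\bf DMO$ and $\bf H_{b,c}$ hold on $U=B(x_0,4R)$, and let $\varrho\in L^1_{loc}(U)$ be a solution
to {\rm(\ref{eq})} in $U$. Then $\varrho$ has a continuous version on $U$, and
\begin{equation}\label{modulus}
|\varrho(x)-\varrho(y)|\le C_*\Bigl(\varepsilon(r)+\frac{|x-y|}{r}\Bigr)\|\varrho\|_{L^1(B(x_0,3R))}
\end{equation}
for all $x,y\in B(x_0,R)$ and $0<r\le R$. If $\varrho\ge0$, then
\begin{equation}\label{harnack}
\sup_{B(x_0,3R)}\varrho\le C_*\inf_{B(x_0,3R)}\varrho .
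\end{equation}
The constant $C_*$ depends only on $R$, $w$, $d$, $\nu$, $p$, $\|b\|_{L^p(U)}$ and $\|c\|_{L^p(U)}$.
\end{theorem}

Applied to balls in $\Omega$, with $w$ and $p$ allowed to depend on the ball, this is \cite[Theorem 3.5]{BRS}.
Indeed, (\ref{harnack}) implies the same inequality on $B(x_0,R/2)$, and the choice $r=(R|x-y|/2)^{1/2}$ in
(\ref{modulus}) gives a modulus of continuity. Since the equation is linear, that modulus must contain a factor
measuring the size of $\varrho$. For $\varrho\ge0$ one may take $\varrho(x_0)$ as this factor, by (\ref{harnack}).

We first prove the Harnack inequality for continuous solutions, and then show that all solutions are
locally bounded.

\begin{proposition}\label{local}
There are $N\ge1$ and $m\in\mathbb{N}$, depending only on $d$ and $\nu$, with the following property.
If $\varrho\ge0$ is a continuous solution in $U$, $B=B(z,r_1)\Subset U$ and
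$\varepsilon(r_1)<(2N)^{-2m}$, then
$$
\varrho(y)\le2N\varrho(z)\quad\hbox{whenever }|y-z|\le r_1/(2m).
$$
\end{proposition}

\begin{proof}
Fix an integer $m\ge2/\theta$. Let $B(x,mr)\Subset U$ and $|y-x|\le r$. Then $B(y,r)\subset B(x,\theta mr)$,
so (\ref{bounds}) and (\ref{lower}) give $M_r\varrho(y)\le CM_{mr}\varrho(x)$.
Applying (\ref{mv}) to both means, we obtain
\begin{equation}\label{almost}
\varrho(y)\le N\varrho(x)+N\varepsilon(mr)\sup_{B(x,mr)}\varrho
\end{equation}
with $N=N(d,\nu)\ge1$. Because $N\ge1$, this inequality also holds for $v=\varrho+\tau$, where $\tau>0$ is any constant.

Let $\delta(x)={\rm dist}(x,\partial B)$ and
$$
S(t)=\max\Bigl\{\frac{v(x+t\delta(x)e)}{v(x)}\colon\ x\in\overline B,\ |e|\le1\Bigr\},\qquad0\le t\le1 .
$$
Since $v$ is continuous and positive on $\overline B$, the function $S$ is continuous, and $S(0)=1$.

Let $0<t\le1/(2m)$. Inequality (\ref{almost}) for $v$ with $r=t\delta(x)$ yields
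$S(t)\le N+N\varepsilon(r_1)S(mt)$. Next, consider a segment that starts at $x$ and has length at most $mt\delta(x)$.
On it $\delta\ge\delta(x)/2$. If we cut it into $2m$ equal parts, the part starting at a point $x'$ has length
at most $t\delta(x)/2\le t\delta(x')$. Hence $S(mt)\le S(t)^{2m}$, and so
$$
S(t)\le N+N\varepsilon(r_1)S(t)^{2m},\qquad0<t\le1/(2m).
$$
As $\varepsilon(r_1)(2N)^{2m}<1$, this excludes the value $S(t)=2N$. By continuity, $S(1/(2m))<2N$.
It remains to take $x=z$ and let $\tau\to0$.
\end{proof}

The next proof uses two classical facts.

\smallskip
(F1) Let $B$ be a ball, $d<p<\infty$, $X=W^{2,p}(B)\cap W^{1,p}_0(B)$, and let $Q\in\mathcal{Q}$ be a constant matrix.
Then $u\mapsto\tr(QD^2u)$ is an isomorphism of $X$ onto $L^p(B)$, and $X$ embeds continuously in
$C^{1,\alpha}(\overline B)$ with $\alpha=1-d/p$. See \cite[Theorems 7.26, 9.15 and Lemma 9.17]{GT}.

\smallskip
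(F2) A distributional solution of a linear elliptic equation whose coefficients and right-hand side are $C^\infty$
is itself $C^\infty$. See \cite[Corollary 8.3.2]{Hor}.

\begin{proposition}\label{bounded}
Every solution $\varrho\in L^1_{loc}(U)$ to {\rm(\ref{eq})} belongs to $L^\infty_{loc}(U)$.
\end{proposition}

\begin{proof}
We work near an arbitrary point of $U$, taken as the origin, and write $B_s=B(0,s)$.
The function $\varrho(\lambda x)$ solves the equation with coefficients $A(\lambda x)$, $\lambda b(\lambda x)$,
$\lambda^2c(\lambda x)$, for which $w(r)$ becomes $w(\lambda r)$. Recall that $A$ is continuous and $p>d$.
Taking $\lambda$ small, we may therefore assume that $B_2\Subset U$ and
$$
\sup_{B_2}|A-A(0)|+\|b\|_{L^p(U)}+\|c\|_{L^p(U)}+\int_0^1\frac{w(s)}{s}\,ds\le\gamma,
$$
where $\gamma>0$ is to be chosen in terms of $d$, $\nu$, $p$ and $A(0)$.

Let $0<t<1$, and let $\tilde b$, $\tilde c$ be smooth on $\mathbb{R}^d$ with
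$\|\tilde b\|_{L^p(B_1)}+\|\tilde c\|_{L^p(B_1)}\le\gamma$. On $B_1$ consider the operator with smooth coefficients
$$
\widetilde Lu=\tr(A_tD^2u)+\langle\tilde b,\nabla u\rangle+\tilde cu .
$$
Being an average of translates of $A$, the matrix $A_t$ satisfies $\bf H_a$ and $\bf DMO$ on $B_1$ with the same
$\nu$ and $w$, and $|A_t-A(0)|\le\gamma$ there. So for small $\gamma$ Corollary \ref{cor} applies to $\widetilde L$
in every ball $B\subset B_1$. Moreover, as an operator from $X$ to $L^p(B_1)$, $\widetilde L$ differs from
$\tr(A(0)D^2\,\cdot\,)$ by $O(\gamma)$ in norm. By (F1), for small $\gamma$ it is invertible and
\begin{equation}\label{inverse}
\|\widetilde L^{-1}F\|_{C^{1,\alpha}(\overline B_1)}\le N_1\|F\|_{L^p(B_1)},
\end{equation}
with $N_1$ independent of $t$, $\tilde b$, $\tilde c$.

Fix $f\in C_0^\infty(B_{1/4})$ and let $u=\widetilde L^{-1}f$. By (F2), $u\in C^\infty(B_1)$.
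We need two estimates for $u$. First, by (\ref{inverse}), the function
$\tr(A_tD^2u)=f-\langle\tilde b,\nabla u\rangle-\tilde cu$ is bounded in $C^\alpha(\overline B_1)$ uniformly in $t$.
Hence (\ref{hess}) gives
\begin{equation}\label{first}
\sup_{B_{3/4}}|D^2u|\le N_2,
\end{equation}
where $N_2$ may depend on $f$, $\tilde b$, $\tilde c$, but not on $t$. Second,
\begin{equation}\label{second}
|u(z)|+|\nabla u(z)|\le CN_1\|f\|_{L^1}\qquad\hbox{for }z\in B_1\setminus B_{1/2}.
\end{equation}
Indeed, by (\ref{inverse}) each of the functionals $F\mapsto(\widetilde L^{-1}F)(z)$ and
$F\mapsto\partial_i(\widetilde L^{-1}F)(z)$ has the form $F\mapsto\int gF\,dx$ with
$\|g\|_{L^{p/(p-1)}(B_1)}\le N_1$. It vanishes at $F=\widetilde L\varphi$ for every $\varphi\in C_0^\infty(B_{1/2})$.
Thus $\widetilde L^*g=0$ in $B_{1/2}$, and $g$ is smooth there by (F2). Now (\ref{sup}) gives
$|g|\le CN_1$ on $B_{1/4}$, which proves (\ref{second}).

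Fix $\zeta\in C_0^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. We have
$\int\varrho\,L(\zeta u)\,dx=0$ and
$$
L(\zeta u)=f+\zeta(L-\widetilde L)u
+\bigl[2\langle A\nabla\zeta,\nabla u\rangle+u\tr(AD^2\zeta)+u\langle b,\nabla\zeta\rangle\bigr].
$$
The square bracket vanishes on $B_{1/2}$. Therefore (\ref{inverse})--(\ref{second}) yield
\begin{multline*}
\Bigl|\int f\varrho\,dx\Bigr|\le CN_1\|f\|_{L^1}\int_{B_1}(1+|b|)|\varrho|\,dx
+N_2\sup_{B_1}|A-A_t|\int_{B_1}|\varrho|\,dx\\
+CN_1\|f\|_{L^p}\int_{B_1}\bigl(|b-\tilde b|+|c-\tilde c|\bigr)|\varrho|\,dx .
\end{multline*}
Letting $t\to0$ with $\tilde b$, $\tilde c$ fixed removes the second term. The third term can then be made
arbitrarily small. For this, obtain $\tilde b$, $\tilde c$ from $b1_{B_1}$, $c1_{B_1}$ by truncating at a high level and
then mollifying. Neither operation increases the $L^p$ norms, and dominated convergence applies to each of them
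because $(1+|b|+|c|)\varrho\in L^1(B_1)$. Only the first term remains. Since $f\in C_0^\infty(B_{1/4})$ was arbitrary,
$\varrho\in L^\infty(B_{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bounded} and \ref{mean}(i), $\varrho$ has a continuous version.
Choose $0<r_1<\min(1,R)$ with $C_0\varepsilon(r_1)\le2^{-d-1}$ and $\varepsilon(r_1)<(2N)^{-2m}$.
This choice involves only the quantities listed in the theorem.

Estimate (\ref{sup}) in balls of radius $r_1$ gives
$$
P:=\sup_{B(x_0,2R)}|\varrho|\le Cr_1^{-d}\|\varrho\|_{L^1(B(x_0,3R))}.
$$
Let $r\le R$. By (\ref{bounds}), on $B(x_0,R)$ we have $|\nabla A_r|\le C/r$, and hence
$|\nabla M_r\varrho|\le CP/r$. By (\ref{mv}), also $|\varrho-M_r\varrho|\le C_0\varepsilon(r)P$ there.
This proves (\ref{modulus}).

Finally, let $\varrho\ge0$. The segment joining two points of $B(x_0,3R)$ splits into
$n=\lceil12mR/r_1\rceil$ parts of length at most $r_1/(2m)$. Proposition \ref{local} applies to each part
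and gives (\ref{harnack}) with the constant $(2N)^n$.
\end{proof}

\begin{remark}\rm
Outside Proposition \ref{bounded}, condition $\bf H_{b,c}$ served only to bound
$$
r^{1-d}\int_{B(x,r)}|b|\,dy+r^{2-d}\int_{B(x,r)}|c|\,dy .
$$
Suppose instead that this quantity is at most $w_1(r)$ for all $B(x,r)\Subset U$, where $w_1$ is bounded and
$\int_0^1w_1(r)r^{-1}dr<\infty$; a condition of this form appears in \cite{CDKK} and \cite{Kim}.
Then, with $\kappa=w+w_1$, the same proof gives the conclusions of Theorem \ref{main} for locally bounded solutions,
and (F1), (F2) are not needed. We do not claim Proposition \ref{bounded} under this weaker condition.
\end{remark}

\end{document}
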